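\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{quest}[theorem]{Question}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\val}{val}
\newcommand{\BC}{\mathrm{Bar}}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\cA}{\mathcal A}

\begin{document}

\title{Counting Hilbert series of noncommutative graded rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Piontkovski proved that connected graded algebras have only finitely many Hilbert series once the number $n$ of generators and the degrees $a,b,c$ of generators, relations and syzygies are bounded. We show that the number of these series is $\exp(n^{2\min\{b,c-1\}+o(1)})$ over every field. For Koszul algebras it is $\exp(n^{4+o(1)})$. For $c\ge 3b+3$, in characteristic zero, its logarithm has the exact order $c\,n^{2b}\log n$. We also extend to all fields his theorem that strongly Noetherian algebras are effectively coherent, and we prove its converse for Noetherian algebras over an algebraically closed field. This answers his question on Artin--Zhang algebras.
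\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Let $A$ be a connected graded associative algebra over a field $k$, and let $m_i(A)$ be the top degree of $\Tor_i^A(k,k)$. We study the class $D(n,a,b,c)$ of algebras with at most $n$ generators such that
\[
m_1(A)\le a,\qquad m_2(A)\le b,\qquad m_3(A)\le c .
\]
The three numbers bound the degrees of the generators, of the relations, and of the syzygies among the relations. Let $N(n,a,b,c)$ be the number of Hilbert series of algebras in this class. How large is it?

Without the bound on $m_3$ there may be infinitely many series, although they form no infinite lexicographically increasing chain; both facts are due to Anick~\cite{An1}. Polishchuk and Positselski~\cite{PP} proved that $N(n,1,2,3)$ is finite, so that Koszul algebras with $n$ generators have finitely many Hilbert series. Piontkovski~\cite[Theorem~2.2]{P1} proved that $N(n,a,b,c)$ is always finite, and gave a second proof in~\cite{P2}. His proofs use chain conditions and give no estimate. Complete lists exist in some cases with two or three generators~\cite{PP,IS}, but we know of no earlier result on the order of growth, even for Koszul algebras.

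Relations of degree $b$ in $n$ variables depend on about $n^{2b}$ coefficients. We show that, for $c>b$, the logarithm of $N$ is about this large, and no larger. Monomial algebras are far from enough for this, since there are only $\exp(O(n^b))$ of them.

\subsection{Motivation}

The finiteness theorem appeared in~\cite{P1} in a study of \emph{effective coherence}, the noncommutative form of Hermann's degree bound for solutions of linear equations. It is proved there that a strongly Noetherian algebra over an algebraically closed field is effectively coherent. We will see that the underlying finiteness property of Hilbert series characterizes strongly Noetherian algebras among the Noetherian ones.

\subsection{Notation and assumptions}

Unless stated otherwise, algebras are connected graded and finitely generated, and modules are graded right modules. We write $A_+=A_{\ge1}$, $M[-j]_i=M_{i-j}$, and $M(z)=\sum_i(\dim M_i)z^i$. As in~\cite{P1}, $H_iM=\Tor_i^A(M,k)$ for a module, $H_iA=\Tor_i^A(k,k)$ for an algebra, and $m_i$ is the top degree of $H_i$. Minimal resolutions give
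\begin{equation}\label{euler}
\sum_i(-1)^iH_iA(z)=A(z)^{-1},\qquad \sum_i(-1)^iH_iM(z)=M(z)A(z)^{-1}.
\end{equation}
A module $M$ is \emph{linear} if each $H_iM$ is concentrated in degree $i$. An algebra is \emph{Koszul} if its trivial module is linear. Let $N_{\rm Kos}(n)$ be the number of Hilbert series of Koszul algebras with at most $n$ generators.

Throughout, $n\ge2$, $a\ge1$, $b\ge2$, $c\ge3$, and
\[
\beta=\min\{b,c-1\}.
\]

\subsection{Results}

Our main result is the following quantitative form of the finiteness theorem.

\begin{theorem}[Theorems~\ref{upper}, \ref{lower} and \ref{largec}]\label{main}
(a) Over every field,
\[
N(n,a,b,c)\le n^{2a+b^2+2c\,n^{2\beta}} .
\]
The set of Hilbert series remains finite when the field is allowed to vary.

(b) Over every field, for fixed $a,b,c$ and $n\to\infty$,
\[
\log N(n,a,b,c)=n^{2\beta+o(1)},\qquad \log N_{\rm Kos}(n)=n^{4+o(1)} .
\]

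(c) Suppose that $k$ is not algebraic over a finite field. There are $\varepsilon_b>0$ and $n_b$, depending only on $b$, such that for all $c\ge3b+3$ and $n\ge n_b$,
\[
\varepsilon_b\,c\,n^{2b}\log n\le\log N(n,1,b,c)\le3c\,n^{2b}\log n .
\]
\end{theorem}

Part (a) is proved in section~\ref{s-upper}, by the deformation method of Drinfeld~\cite{Dr} and Polishchuk--Positselski~\cite{PP} combined with B\'ezout's inequality. That proof shows that the Hilbert series cannot detect continuous parameters. For the lower bounds, the coefficients of the relations must therefore be forced to take discrete values by equations of low degree.

This is done in section~\ref{s-lower}. The equations come from the graphs of Ruzsa and Szemer\'edi~\cite{RS}. We turn their solutions into periodic linear complexes, and a Zhang twist~\cite{Zh} then writes the ranks of the differentials into successive coefficients of a Hilbert series. Outside the range of (c), we do not determine the factor $n^{o(1)}$ in (b).

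Section~\ref{s-EC} treats effective coherence; the definitions are recalled there.

\begin{theorem}[Proposition~\ref{ECES}, Theorem~\ref{SN}]\label{main2}
Let $k$ be any field.

(a) A coherent algebra is effectively coherent if and only if it is effective for series.

(b) An algebra $A$ is strongly Noetherian if and only if $A\otimes\bar k$ is Noetherian and effectively coherent, and if and only if $A\otimes\bar k$ is Artin--Zhang. In this case $A$ is effectively coherent.
\end{theorem}

The ``if'' part of (a) was known in global dimension two~\cite[Proposition~3.19]{P1}. Part (b) answers~\cite[Question~3.15]{P1} affirmatively.

\section{An upper bound}\label{s-upper}

\subsection{Deformations and the condition $m_3\le c$}

Fix graded free abelian groups $V$ and $W$ of finite rank, and let $T$ be the tensor algebra of $V$. A \emph{presentation} over a commutative ring $\OO$ is a graded map $x:W\to T_+\otimes\OO$. For the algebra $\cA=(T\otimes\OO)/(x(W))$ there is the usual exact sequence
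\begin{equation}\label{pres}
W\otimes\cA\xrightarrow{\ \partial\ }V\otimes\cA\longrightarrow\cA_+\longrightarrow0 .
\end{equation}
Call a presentation over a field \emph{good} if it is minimal and its algebra has $m_3\le c$. Then $\ker\partial$ is generated in degrees at most $c$. Goodness is not affected by field extensions.

The next lemma is the Koszul deformation principle of~\cite{Dr,PP}, with $c$ in place of $3$.

\begin{lemma}\label{deform}
Let $\OO$ be a local domain, and let $x$ be a presentation over $\OO$ whose special fibre is good. If the special and generic fibres of $\cA$ have the same dimensions in degrees at most $c$, then they have the same Hilbert series.
\end{lemma}

\begin{proof}
A finite $\OO$-module is free if and only if its two fibres have the same dimension. So in degrees at most $c$ the sequence~\eqref{pres} consists of free modules, and it splits. Hence the generators of the kernel of $\partial$ on the special fibre lift to $\ker\partial$. It follows that every element of that kernel lifts.

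Let $j>c$, and suppose that $\cA_i$ is free for $i<j$. Then $\partial_j$ is a map of finite free modules. A basis of its kernel on the special fibre lifts to linearly independent elements of $\ker\partial_j$. Thus the generic rank of $\partial_j$ is at most its special rank, and so equals it. Therefore the cokernel $\cA_j$ is free.
\end{proof}

\subsection{Counting components}

We use B\'ezout's inequality in the following form~\cite[Proposition~2.3]{HS}: a subset of $P$-dimensional affine space over a field, defined by any number of equations of degree at most $M$, has at most $M^P$ irreducible components.

\begin{theorem}\label{upper}
We have $N(n,a,b,c)\le n^{2a+b^2+2c\,n^{2\beta}}$. The union over all fields of the sets of Hilbert series of $D(n,a,b,c)$ is finite.
\end{theorem}

\begin{proof}
The words of degree $j$ in at most $n$ generators have length at most $j$, and none is a prefix of another. So $\rank T_j\le n^j$. For a minimal presentation, the number of choices of the graded ranks of $V$ and $W$ is therefore at most
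\[
(n+1)^a\prod_{j=2}^b(n^j+1)\le n^{2a+b^2}.
\]
Fix one choice. The presentations form an affine space $\mathbb A'\times\mathbb A''$, where $\mathbb A'$ holds the relations of degree less than $c$. Its dimension $P=\dim\mathbb A'$ satisfies
\[
P+1\le1+\sum_{j=2}^\beta n^{2j}\le\tfrac32n^{2\beta}.
\]
Put $M=\rank T_{\le c}\le n^{c+1}$. For $x'\in\mathbb A'$, let $\rho(x')<M$ be the dimension of the part of degree at most $c$ of the ideal generated by the relations $x'$. It is the rank of a matrix with entries linear in $x'$. So, for $0\le\rho<M$, the set $Z_\rho=\{x'\mid\rho(x')\le\rho\}$ is defined by minors of degree at most $M$.

Let $x=(x',x'')$ be good, and put $\rho=\rho(x')$. Let $\eta$ be the generic point of an irreducible component of $Z_\rho\times\mathbb A''$ containing $x$. By minimality, the ideal of all relations at $x$ has dimension $\rho+\rank W_c$ in degrees at most $c$. At $\eta$ this dimension is at most $\rho+\rank W_c$. In each single degree, the dimension at $\eta$ is at least the dimension at $x$. So they agree in each degree up to $c$. By Lemma~\ref{deform}, applied to the local ring of the component at $x$, the algebras at $x$ and $\eta$ have the same Hilbert series.

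Thus the number of series is at most the total number of components of the sets $Z_\rho$. Over $k$ this is at most $M^{P+1}\le n^{2c\,n^{2\beta}}$, because $\frac32(c+1)\le2c$. The same argument applies to the affine spaces over $\ZZ$, where the number of components is still finite. This gives the second claim.
\end{proof}

\section{Lower bounds}\label{s-lower}

\subsection{From modules to algebras}

We first show how to store a module with about $m^b$ generators in an algebra whose number of generators is linear in $m$.

\begin{lemma}\label{store}
Let $K$ be a positively graded module over an algebra $R$, and let $\Omega\subset K^{m^b}$ be a submodule. There is an algebra $A$ with
\begin{align*}
H_1A&=H_1R\oplus(H_0K)^m\oplus k[-1]^{2m},\\
H_iA&=H_iR\oplus(H_{i-1}K)^m\oplus(H_{i-2}\Omega)[1-b]\qquad(i\ge2).
\end{align*}
For fixed $R,K,m,b$, the series $A(z)$ determines $\Omega(z)$.
\end{lemma}

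\begin{proof}
For a positively graded $R$-module $L$, let $R\{L\}$ be the tensor algebra over $R$ of the bimodule $R\otimes_kL$. It equals $R\otimes T(L)$, so it is a free left $R$-module, and as a right module
\[
R\{L\}_+=(R_+\oplus L)\otimes_RR\{L\}.
\]
Hence $H_iR\{L\}=H_iR\oplus H_{i-1}L$ for $i\ge1$.

Put $R'=R\{K^m\oplus R[-1]^m\}$. The ideal $R'_+$ contains the modules $K^m\otimes_RR'$ and $R'[-1]^m$. Using the first embedding once and the second $b-2$ times, we embed $(K^{m^{b-1}}\otimes_RR')[2-b]$ in $R'_+$. Taking $m$ shifted copies, we obtain
\[
(\Omega\otimes_RR')[1-b]\subset(K^{m^b}\otimes_RR')[1-b]\subset R'_+[-1]^m .
\]
Let $L$ be the quotient of $R'[-1]^m$ by the module on the left. Then $H_0L=k[-1]^m$, and $H_iL=(H_{i-1}\Omega)[1-b]$ for $i\ge1$. Take $A=R'\{L\}$. The last claim follows from~\eqref{euler}.
\end{proof}

\subsection{A twisted ring of points}\label{ss-twist}

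Let $p_1,\dots,p_r$ be distinct primes, and put $Q=p_1\cdots p_r$. Let $\LL$ be the span of the functions $\ZZ\to k$ that have one of the $p_\alpha$ as a period. Then $\dim\LL=1+\sum(p_\alpha-1)$. Consider the commutative graded ring
\[
S=k\oplus\LL\oplus\LL^2\oplus\cdots,
\]
where $\LL^j$ is the span of the pointwise products of $j$ functions from $\LL$. For $j\ge r$, the space $S_j$ consists of all $Q$-periodic functions. Let $t\in S_1$ be the constant function $1$. For $s\in\ZZ$, let $\mathfrak p_s$ be the graded ideal of functions vanishing at $s$, so that $S/\mathfrak p_s=k[t]$.

The algebra of $Q$-periodic functions is the tensor product of the algebras of $p_\alpha$-periodic functions. Hence $S/tS$ is a tensor product of algebras $k\oplus k^{p_\alpha-1}$ with zero part of degree two, and it is Koszul. Since $t$ is regular on $S$ and on $S/\mathfrak p_s$, reduction modulo $t$ shows that $S/\mathfrak p_s$ is a linear $S$-module. The sequence $0\to k[t][-1]\to k[t]\to k\to0$ then shows that $S$ is Koszul.

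Let $(Z,Y)$ be either $(k,k)$ or the pair $Z=k[x,y]/(xy)$, $Y=Z/(x)$. In the second case $Y$ has the resolution $\cdots\xrightarrow{x}Z[-2]\xrightarrow{y}Z[-1]\xrightarrow{x}Z$. In both cases the commutative algebra $C=S\otimes Z$ is Koszul, and its modules $X^s=(S/\mathfrak p_s)\otimes Y$ are linear.

Let $\sigma$ be the automorphism of $C$ which fixes $Z$ and acts on functions by $(\sigma\phi)(s)=\phi(s-1)$. It induces bijections $X^s\to X^{s+1}$. Let $B$ be the Zhang twist~\cite{Zh} of $C$, with the product
\[
u*v=u\,\sigma^{\deg u}(v).
\]
The same formula makes every $C$-module $M$ a right $B$-module, and makes $X=\bigoplus_{j\ge0}(X^j)_j$ a left $B$-module.

Write $\BC(M,B,X)=\bigoplus_iM\otimes B_+^{\otimes i}\otimes X$ for the reduced bar complex. Apply $\sigma^d$ to each tensor factor, where $d$ is the total degree of the factors to its left. This identifies the parts of degree $j$ of $\BC(M,B,X)$ and $\BC(M,C,X^j)$. The same works with $k$ in place of $X$. Therefore
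\begin{equation}\label{twist}
\Tor_i^B(M,X)_j=\Tor_i^C(M,X^j)_j,\qquad \Tor_i^B(M,k)=\Tor_i^C(M,k).
\end{equation}
In particular, $B$ is Koszul and $X$ is linear. Finally, define the algebra
\[
E=B\oplus X[-1],\qquad X\cdot E_+=0 .
\]

\begin{lemma}\label{glue}
The algebra $E$ is Koszul. Let $M$ be a linear $C$-module such that $\Tor^C_i(M,X^s)$ is concentrated in degree $i$ for all $s$ and all $i\ge1$. Then the $E$-module
\[
M\otimes_BE=M\oplus(M\otimes_BX)[-1]
\]
is linear.
\end{lemma}

\begin{proof}
Split $\BC(M\otimes_BE,E,k)$ according to the number $l$ of tensor factors from $X$ or $M\otimes_BX$. The summand with $l=0$ is $\BC(M,B,k)$. For $l\ge1$, cut each tensor after every such factor. The products across the cuts vanish, so the summand is the tensor product of
\begin{itemize}
\item the augmented complex $\BC(M,B,X)\to M\otimes_BX$,
\item $l-1$ copies of $\BC(k,B,X)$, and
\item one copy of $\BC(k,B,k)$,
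\end{itemize}
with the homological and the internal degree both raised by $l$. By~\eqref{twist}, each of these complexes has homology only where the two degrees are equal. The K\"unneth formula gives the second claim. The first follows in the same way: $\BC(k,E,k)$ is a sum of such products with no factor of the first kind.
\end{proof}

Call two endomorphisms $\Phi,\Psi$ of a vector space an \emph{exact pair} if $\ker\Phi=\im\Psi$ and $\ker\Psi=\im\Phi$.

\begin{prop}\label{read}
Let $Z=k[x,y]/(xy)$. Let $\Phi,\Psi$ be $e\times e$ matrices with entries in $\LL$ such that $\Phi(s),\Psi(s)$ is an exact pair for every $s$. Then there is a linear $E$-module with $e$ generators and with Hilbert series
\[
eS(z)+ez+\sum_{j\ge1}\bigl(e-\rank\Phi(j)\bigr)z^{j+1}.
\]
\end{prop}

\begin{proof}
Make $M=S^e$ a $C$-module by letting $x$ and $y$ act as $\Phi$ and $\Psi$. Tensor $M$ over $Z$ with the minimal bimodule resolution $Z\otimes H_iZ\otimes Z$ of $Z$. We get a resolution of $M$ by the free $C$-modules $M\otimes H_iZ\otimes Z$, so $M$ is linear.

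Since $M$ is free over $S$, the groups $\Tor^C_i(M,X^s)=\Tor_i^Z(M/\mathfrak p_sM,Y)$ are the homology of
\[
\cdots\xrightarrow{t\Phi(s)}k[t]^e[-2]\xrightarrow{t\Psi(s)}k[t]^e[-1]\xrightarrow{t\Phi(s)}k[t]^e .
\]
The part of degree $j\ge1$ consists of copies of $k^e$ in positions $0,\dots,j$. It is exact except at the two ends, and its homology in position $0$ is the cokernel of $\Phi(s)$. By Lemma~\ref{glue} and~\eqref{twist}, the module $M\otimes_BE$ has the required properties.
\end{proof}

\subsection{Linear exact pairs}

Higman's trick~\cite{Hi} replaces a matrix of polynomials by a linear one. We need a version which preserves exact pairs. In this subsection, $\Lambda$ and its modules are not graded.

\begin{prop}\label{linear}
Let $\Lambda$ be an algebra with a finite set $G$ of generators and finitely many relations of degree at most two. Let $f,g\in\Lambda$ satisfy $fg=gf=0$. Then there are integers $\kappa,\kappa'$ and $\kappa\times\kappa$ matrices $\Phi,\Psi$ with entries in $k+kG$ with the following property. For every finite-dimensional right $\Lambda$-module $V$ on which $f+g$ is bijective, $\Phi$ and $\Psi$ act on $V^\kappa$ as an exact pair, and
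\[
\rank\Phi=\kappa'\dim V+\dim Vf .
\]
\end{prop}

\begin{proof}
\emph{Step 1: a periodic complex.} Let $F$ be the free differential graded algebra on $G$, placed in homological degree $0$, and on letters $\xi_\rho$ of homological degree $1$, one for each relation $\rho$, with $\partial\xi_\rho=\rho$. Give weight $1$ to the letters of $G$ and weight $2$ to the $\xi_\rho$. Then $\partial$ does not increase weights.

Lift $f,g$ to $F$. Put $f_j=f$ for odd $j$ and $f_j=g$ for even $j$. Choose $\eta_j\in F$ of homological degree $1$, depending only on the parity of $j$, with $\partial\eta_j=f_jf_{j-1}$. Let $\omega$ bound the weights of $f$, $g$ and the $\eta_j$.

Let $P$ be the free left $F[\tau]/(\tau^3)$-module on elements $\mathbf b_j$ of homological degree $j\ge0$. Here $\tau$ is a central cycle of homological degree $0$. Set
\[
\partial\mathbf b_j=(\tau f_j+\tau^2)\mathbf b_{j-1}-\tau^2\eta_j\mathbf b_{j-2},\qquad \mathbf b_{-1}=\mathbf b_{-2}=0 .
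\]
Since $\tau^3=0$, we have $\partial^2\mathbf b_j=\tau^2(f_jf_{j-1}-\partial\eta_j)\mathbf b_{j-2}=0$.

Let the $\xi_\rho$ act on $V$ as zero. The complex $V\otimes_FP$ has terms $V[\tau]/(\tau^3)$ and differentials $\tau f_j+\tau^2$. By assumption $V=Vf\oplus Vg$, and each of $f,g$ is bijective on its own summand and zero on the other. So on each summand the differentials are alternately $\tau^2$ and $\tau$ times an automorphism. Thus $V\otimes_FP$ is exact in positive degrees, and its homology in degree zero has dimension
\begin{equation}\label{h0}
\dim Vf+2\dim Vg=2\dim V-\dim Vf .
\end{equation}

\emph{Step 2: linearization.} Let $P'\subset P$ be the span of the monomials $u\tau^i\mathbf b_j$, where $0\le i\le2$ and $u$ is a word of weight at most $i\omega$. It is a subcomplex, it is finite-dimensional in each homological degree, and it is closed under deleting the first letter of $u$. The natural map of complexes
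\[
\mu:V\otimes_kP'\to V\otimes_FP
\]
is surjective. For $v\in V$ and a monomial $\gamma p\in P'$ with first letter $\gamma$, put
\[
[v,\gamma p]=v\otimes\gamma p-v\gamma\otimes p,
\]
and extend this notation linearly. Modulo these elements, every tensor reduces to one with empty words, and their longest terms are independent. So $\ker\mu$ is the direct sum of the copies $[V,\gamma p]$ of $V$.

For $\gamma\in G$ we have $\partial[v,\gamma p]=[v,\gamma\,\partial p]$. For a relation $\rho=\rho_0+\sum\rho_\gamma\gamma+\sum\rho_{\gamma\gamma'}\gamma\gamma'$, the equality $v\rho=0$ gives
\[
\partial[v,\xi_\rho p]=\sum\rho_\gamma[v,\gamma p]
+\sum\rho_{\gamma\gamma'}\bigl([v,\gamma\gamma'p]+[v\gamma,\gamma'p]\bigr)-[v,\xi_\rho\,\partial p].
\]
Now take the cone of the inclusion $\ker\mu\to V\otimes_kP'$. It is quasi-isomorphic to $V\otimes_FP$. Its terms have the form $V^{\kappa_j}$. By the formulas above, its differentials $\partial_j$ are matrices over $k+kG$ which do not depend on $V$. For large $j$, shifting the indices of the $\mathbf b$'s shows that $\kappa_j$ is constant and that $\partial_{j+2}=\partial_j$.

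By~\eqref{h0} and exactness,
\[
\rank\partial_1=(\kappa_0-2)\dim V+\dim Vf,\qquad \rank\partial_{j+1}=\kappa_j\dim V-\rank\partial_j\quad(j\ge1).
\]
So we may take $\Phi=\partial_j$ and $\Psi=\partial_{j+1}$ for a large odd $j$.
\end{proof}

\subsection{Koszul algebras and the case $c=b+1$}

\begin{theorem}\label{lower}
Over every field, $\log N(n,1,b,b+1)\ge n^{2b-o(1)}$ for fixed $b$, and $\log N_{\rm Kos}(n)\ge n^{4-o(1)}$.
\end{theorem}

Together with Theorem~\ref{upper}, this gives Theorem~\ref{main}(b). Indeed, $D(n,a,b,c)$ contains $D(n,1,\beta,\beta+1)$, and Koszul algebras lie in $D(n,1,2,3)$.

We first recall the construction of~\cite{RS}. By Behrend's theorem~\cite{Be}, for odd $h\to\infty$ there are sets $\mathcal B\subset\ZZ/h$ of size $h^{1-o(1)}$ in which $d+d'=2d''$ implies $d=d'=d''$. Let $\Gamma$ be the directed graph on $\ZZ/h\times\ZZ/3$ formed by the triangles
\[
(i,0)\to(i+d,1)\to(i+2d,2)\to(i,0),\qquad i\in\ZZ/h,\ d\in\mathcal B .
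\]
There are $h|\mathcal B|=h^{2-o(1)}$ triangles. Each edge lies in exactly one of them, and $\Gamma$ has no other directed cycle of length three. Every edge raises the second coordinate by one, so we obtain:
\begin{itemize}
\item[$(*)$] if a directed path $v\to v'\to v''$ has both ends in a triangle $\Delta$, then $v''\to v$ is an edge of $\Delta$, and $v'\in\Delta$.
\end{itemize}

\begin{lemma}\label{bits}
For every $r$ there are integers $\kappa,\kappa'$ with the following property. Let $p_1,\dots,p_r\le h|\mathcal B|$ be distinct primes, and let $\chi:\ZZ/Q\to\{0,1\}$ be any function. Then there are square matrices $\Phi,\Psi$ of size $\kappa(3h)^r$ over $\LL$ such that, for all $s$, the pair $\Phi(s),\Psi(s)$ is exact and
\[
\rank\Phi(s)=\kappa'(3h)^r+3^r\chi(s).
\]
\end{lemma}

\begin{proof}
Let $\Lambda$ be generated by $u_\epsilon$, $o_\alpha$, $\iota_\alpha$, $w_{\epsilon\alpha}$, where $\epsilon\in\{0,1\}$ and $1\le\alpha\le r$. The relations say that all the $o_\alpha$ and $\iota_\alpha$ are commuting idempotents and that, with $\pi_\alpha=o_\alpha\iota_\alpha$,
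\begin{equation}\label{rels}
\pi_\alpha u_\epsilon=\pi_\alpha u_\epsilon o_\alpha,\quad
u_\epsilon\pi_\alpha=\iota_\alpha u_\epsilon\pi_\alpha,\quad
u_\epsilon u_{1-\epsilon}=\sum_\alpha w_{\epsilon\alpha},\quad
\pi_\alpha w_{\epsilon\alpha}\pi_\alpha=0 .
\end{equation}
For $\pi=\pi_1\cdots\pi_r$ we get
\[
\pi u_\epsilon\pi u_{1-\epsilon}\pi
=\pi u_\epsilon(o_1\cdots o_r)(\iota_1\cdots\iota_r)u_{1-\epsilon}\pi
=\pi u_\epsilon u_{1-\epsilon}\pi=0 .
\]
Hence $f=\pi u_1\pi$ and $g=\pi u_0\pi+1-\pi$ satisfy $fg=gf=0$.

Each relation of degree greater than two involves just one index $\alpha$. Introduce new generators for the prefixes of its monomials. We obtain a presentation with relations of degree at most two, in which each generator involves at most one index $\alpha$. Apply Proposition~\ref{linear} to this presentation. The resulting $\kappa,\kappa'$ do not depend on $h$ or $\chi$.

Next we construct a $\Lambda$-module $V(s)$ for each $s\in\ZZ$. Let $\Gamma^r$ be the graph whose vertices and edges are the $r$-tuples of vertices and of edges of $\Gamma$. Each of its edges determines an $r$-tuple of triangles. For each $\alpha$, choose distinct triangles $\Delta_\alpha(s)$ indexed by $s\in\ZZ/p_\alpha$. Give the colour $\chi(s)$ to the edges whose tuple is $(\Delta_1(s),\dots,\Delta_r(s))$, for each $s\in\ZZ/Q$, and the colour $0$ to all other edges.

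The space $V(s)$ consists of row vectors indexed by the $(3h)^r$ vertices $v=(v_\alpha)$ of $\Gamma^r$. Let $u_\epsilon$ act by the adjacency matrix of the edges of colour $\epsilon$. Let $o_\alpha$ be the coordinate projection onto the $v$ such that $v_\alpha$ receives an edge from a vertex of $\Delta_\alpha(s)$. Let $\iota_\alpha$ be the projection onto the $v$ such that $v_\alpha$ sends an edge to a vertex of $\Delta_\alpha(s)$. By $(*)$, $\pi_\alpha$ is the projection onto the $v$ with $v_\alpha\in\Delta_\alpha(s)$. The first two relations in~\eqref{rels} follow.

Suppose that the $(v,v'')$ entry of $u_\epsilon u_{1-\epsilon}$ is nonzero. Then there is a path $v\to v'\to v''$ whose edges have different colours. If $v''_\alpha\to v_\alpha$ were an edge for all $\alpha$, these two edges would determine the same tuple of triangles, and would have the same colour. So there is a least $\alpha$ for which it is not an edge. Place the entry in the matrix $w_{\epsilon\alpha}$, whose remaining entries are zero. The third relation holds by construction, and the fourth by $(*)$.

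The image of $\pi$ has the basis $\prod_\alpha\Delta_\alpha(s)$, of size $3^r$. On this image $\pi u_{\chi(s)}\pi$ is a permutation matrix and $\pi u_{1-\chi(s)}\pi$ is zero. So $f+g$ is bijective and $\dim V(s)f=3^r\chi(s)$. Finally, the matrix of each generator depends on $s$ through at most one residue $s\bmod p_\alpha$. Hence the matrices given by Proposition~\ref{linear} have entries in $\LL$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Fix $r$. For large odd $h$, choose distinct primes $p_1,\dots,p_r$ between $h|\mathcal B|/2$ and $h|\mathcal B|$. Then $Q=h^{2r-o(1)}$, and the Koszul algebra $E$ has at most $rh^2+3$ generators. By Lemma~\ref{bits} and Proposition~\ref{read}, it has $2^Q$ linear modules with $e=\kappa(3h)^r$ generators and distinct Hilbert series.

Let $\Omega\subset E_+^e$ be the first syzygy module of one of them. Apply Lemma~\ref{store} with $R=E$, $K=E_+$ and $m=\lceil e^{1/b}\rceil$. Both $H_iK$ and $H_i\Omega$ lie in degree $i+1$. So the resulting algebra $A$ is generated in degree one, and for $i\ge2$ the space $H_iA$ lies in degrees $i$ and $i+b-2$. Thus $m_2(A)\le b$ and $m_3(A)\le b+1$, and $A$ is Koszul if $b=2$.

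These $2^Q$ algebras have distinct Hilbert series and $O(h^{2+r/b})$ generators, with a constant independent of $h$. Given a large $n$, we may therefore take $h$ of order $n^{b/(r+2b)}$. This gives $Q\ge n^{2br/(r+2b)-o(1)}$. Since $r$ is arbitrary, the theorem follows.
\end{proof}

\subsection{The exact order for $c\ge3b+3$}

When syzygies of higher degree are allowed, each coefficient can store about $c\log n$ bits. We use letters which move through a word and evaluate it. Anick~\cite{An2} used relations in a similar spirit to encode Diophantine equations in Hilbert series.

\begin{theorem}\label{largec}
Suppose that $k$ is not algebraic over a finite field. There are $\varepsilon_b>0$ and $n_b$ such that $\log N(n,1,b,c)\ge\varepsilon_b\,c\,n^{2b}\log n$ for all $c\ge3b+3$ and $n\ge n_b$.
\end{theorem}

Some assumption on $k$ is needed: over a finite field, $N$ is bounded independently of $c$.

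\begin{proof}
Put $m=\lfloor n/(b+12)\rfloor$, $q=\lfloor\sqrt m\rfloor$, $r=2b$ and $\ell=c-3b-2\ge1$. For large $n$, choose distinct primes $p_1,\dots,p_r$ between $m/4$ and $m/2$. Let $E$ be the algebra of subsection~\ref{ss-twist} with $Z=Y=k$. It has at most $bm$ generators. We attach an algebra to every function
\[
\nu:\ZZ/Q\to\{1,\dots,q^\ell\}.
\]

\emph{Step 1: evaluating words.} Let $\theta=2$ in characteristic zero, and otherwise let $\theta\in k$ be transcendental over the prime field. Then different finite sets of powers $\theta^i$, $i\ge0$, have different sums. For a word in the digits $0,\dots,q-1$, put $\val(d_1\dots d_l)=\sum_i\theta^{q(l-i)+d_i}$. This function is injective, and it vanishes only on the empty word.

Let $\mathcal W$ be the alphabet of the $q^2$ pairs of digits. A word $w$ in $\mathcal W$ is a pair $(\mathbf d,\mathbf d')$ of digit words of equal length. Put $v(w)=\val(\mathbf d)$ if $\mathbf d'\le\mathbf d$ lexicographically, and $v(w)=0$ otherwise.

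The function $v$ is computed by linear maps on $k^2\otimes k^2$. Let the letter $(d,d')$ act on the first factor by $(\zeta_0,\zeta_1)\mapsto(\zeta_0,\theta^q\zeta_1+\theta^d\zeta_0)$. On the second factor, with basis $\epsilon_<,\epsilon_=$, let it fix $\epsilon_<$ and send $\epsilon_=$ to $\epsilon_<$, $\epsilon_=$ or $0$ according as $d'<d$, $d'=d$ or $d'>d$. Put $h_v=(1,0)\otimes\epsilon_=$, and put $\lambda((\zeta_0,\zeta_1)\otimes\epsilon)=\zeta_1$ for both basis vectors $\epsilon$. Let $\delta_w$ apply the letters of $w$ in order. Then $\lambda\delta_w(h_v)=v(w)$.

Define $I,J\in\LL$ by
\[
I(s)=\sum_{\alpha\le b}\theta^{\alpha m+(s\bmod p_\alpha)},\qquad
J(s)=\sum_{\alpha>b}\theta^{\alpha m+(s\bmod p_\alpha)}.
\]
The map $s\mapsto(I(s),J(s))$ is a bijection from $\ZZ/Q$ onto the product of the sets of values of $I$ and of $J$. Enlarge $k^2\otimes k^2$ to a space $\HH$ of dimension $7$ by basis vectors $h_1,h_I,h_J$, fixed by all $\delta_w$. Extend $\lambda$ to a map $\HH\to\LL\subset E_1$ by sending them to $1,I,J$; scalars are regarded as constant functions.

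\emph{Step 2: a matrix containing $\nu$.} Let $\mathsf C$ be the matrix, with rows and columns indexed by the values of $I$ and $J$, whose entry at $(I(s),J(s))$ is the value $\val$ of the $\nu(s)$-th digit word of length $\ell$ in lexicographic order. The equation $v(w)=\mathsf C_{I(s),J(s)}$ has exactly $\nu(s)$ solutions $w$, and all of them have length $\ell$.

Let $\mathsf D_I,\mathsf D_J$ be the diagonal matrices listing the values of $I,J$, and let $\mathbf 1$ denote a matrix of ones. Consider the matrix over $\HH$
\[
\Theta=\begin{pmatrix}
\mathsf D_Jh_1-h_J&0\\
\mathsf Ch_1-\mathbf 1h_v&\mathsf D_Ih_1-h_I\\
0&\mathbf 1h_1
\end{pmatrix},
\]
where $h_I,h_J$ stand for scalar matrices and the last block row is a single row. It has $e\le2(m/2)^b$ columns and $e+1\le m^b$ rows. The columns of every matrix $\delta_w\Theta$ are linearly independent over $k$, as their $h_I$- and $h_J$-components show.

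Put $\Theta_w=\lambda\delta_w\Theta$, a matrix over $\LL$. Let $(\xi,\zeta)$ lie in the kernel of $\Theta_w(s)$. The first block row says that only the coordinate $\xi_{J(s)}$ of $\xi$ can be nonzero. Row $I(s)$ of the second says that $(\mathsf C_{I(s),J(s)}-v(w))\xi_{J(s)}=0$. The other rows determine $\zeta$ uniquely from $\xi$. Hence $\Theta_w(s)$ is injective unless $w$ has length $\ell$, and
\begin{equation}\label{nu}
\sum_w\dim\ker\Theta_w(s)=\nu(s).
\end{equation}

Let $\Sigma_w$ be the kernel of left multiplication by $\Theta_w$ on $E^e$. Its part in $B_j^e$ consists of the $\phi\in S_j^e$ with $\Theta_w(s+1)\phi(s)=0$ for all $s$. Its part in $X_j^e=k^e$ is $\ker\Theta_w(j+1)$. So $\Sigma_w=0$ unless $w$ has length $\ell$. Right multiplication by $t$ does not change the function $\phi$, and right multiplication by the generator of $X$ sends $\phi\in B_j^e$ to $\phi(j)$. Since $S_j$ contains all $Q$-periodic functions for $j\ge r$, the module $\Sigma_w$ is generated in degrees at most $r$. Moreover, \eqref{nu} gives
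\begin{equation}\label{recover}
\sum_w\dim(\Sigma_w)_j=\nu(j)+\sum_{s\in\ZZ/Q}\nu(s)\qquad(j>r).
\end{equation}
Summing over a period recovers $\sum_s\nu(s)$, so these numbers determine $\nu$.

\emph{Step 3: the algebra.} Adjoin to $E$, in degree one, a basis of $\HH$, the alphabet $\mathcal W$ and a letter $\#$, with the relations
\[
hw=w\,\delta_w(h),\qquad h\#=\#\,\lambda(h)\qquad(h\in\HH,\ w\in\mathcal W).
\]
Call the result $R$; it does not depend on $\nu$. Order words by degree and then lexicographically, with the letters of $\HH$ largest. The leading words $hw$, $h\#$ overlap neither each other nor any word in the generators of $E$. So the new relations, together with a Gr\"obner basis of $E$, form a Gr\"obner basis of $R$.

The normal words show that $R$ is a free left $E$-module, and that $\mathcal W\cup\{\#\}$ freely generates a right ideal. The map $\partial$ of~\eqref{pres} for $R$ is the direct sum of the map induced from $E$ and a map for the new relations. The latter is injective, as its components at the letters of $\HH$ show. Hence $R$ is Koszul.

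Let $R^\circ$ be the span of the normal words which do not begin with a letter of $\mathcal W\cup\{\#\}$. Then $R=\bigoplus_w(wR^\circ\oplus w\#R)$, where $w$ runs over all words in $\mathcal W$. For $u\in R^e$ we have
\[
\Theta\,wu=w(\delta_w\Theta)u,\qquad \Theta\,w\#u=w\#\,\Theta_wu .
\]
Multiplication $\HH\otimes R^\circ\to R^\circ$ is injective, and the columns of $\delta_w\Theta$ are independent. So the kernel of $\Theta$ on $R^e$ is $\bigoplus_ww\#(\Sigma_w\otimes_ER)$.

Let $K$ be the $R$-module generated in degree one by a copy $\hat\HH$ of $\HH$ and one more element $\gamma$, with the relations $\hat h\#=\gamma h$. Then $\dim H_0K=8$, $m_1(K)=2$ and $H_2K=0$. If $R'$ is the span of the normal words not beginning with $\#$, then $K=\gamma R\oplus(\hat\HH\otimes R')$ as a vector space, and $\gamma R$ is free.

Let $\Omega\subset K^{m^b}$ be the image of $\hat\Theta:R[-1]^e\to K^{e+1}$. This map sends $\#u+u'$, where $u'\in(R')^e$, to $\gamma\Theta u+\hat\Theta u'$. It is injective on $(R')^e$, so its kernel is
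\[
\bigoplus_w\#w\#(\Sigma_w\otimes_ER)[-1]\cong\bigoplus_w(\Sigma_w\otimes_ER)[-\ell-3].
\]
Thus $m_0(\Omega)=1$ and $m_1(\Omega)\le\ell+3+r=c-b+1$. By~\eqref{recover}, $\Omega(z)$ determines $\nu$.

Apply Lemma~\ref{store}. The algebra $A$ has $m_1(A)=1$, $m_2(A)\le b$ and $m_3(A)\le c$, and it has at most $(bm+8+q^2)+10m\le n$ generators. Different functions $\nu$ give different series $A(z)$. Hence $\log N(n,1,b,c)\ge\ell Q\log q$. It remains to note that $\ell\ge c/(3b+3)$ and $Q\ge(m/4)^{2b}$.
\end{proof}

\begin{quest}
In characteristic zero, is $\log N_{\rm Kos}(n)$ of order $n^4\log n$?
\end{quest}

\section{Effective coherence}\label{s-EC}

\subsection{Effectivity for series}

We recall the definitions of~\cite{P1}. An algebra $A$ is \emph{effectively coherent} (EC) if, for every $d$, the numbers $m_1(I)$ are bounded over all right ideals $I$ with $m_0(I)\le d$. Now let $A$ be finitely presented, and let $L$ run over the finitely generated submodules of a finitely presented module. The algebra has one of the following properties if the stated condition holds for every such module.
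\begin{itemize}
\item \emph{Effective for series} (ES): for every $d$, the $L$ with $m_0(L)\le d$ have finitely many Hilbert series.
\item \emph{Effective for generators} (EG): for every series $h(z)$ there is $d$ such that $L(z)=h(z)$ implies $m_0(L)\le d$.
\item \emph{Artin--Zhang} (AZ): in (EG), the number $d$ can be chosen so that, in addition, $L(z)=h(z)$ whenever $m_0(L)\le d$ and the two series agree up to degree $d$.
\end{itemize}
Finally, $A$ is \emph{strongly Noetherian}~\cite{ASZ} if $A\otimes R$ is right Noetherian for every commutative Noetherian $k$-algebra $R$.

We use three known facts. A strongly Noetherian algebra over an algebraically closed field is (AZ); see~\cite[Section~E4]{AZ} and~\cite[Theorem~3.11]{P1}. An (AZ) algebra is Noetherian~\cite[Proposition~3.12]{P1}. For coherent algebras, by~\cite[Theorem~3.16]{P1},
\begin{equation}\label{known}
\text{(AZ)}\Longrightarrow\text{(ES) and (EG)}\Longrightarrow\text{(EC)}\Longrightarrow\text{(ES)}.
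\end{equation}

For finite free modules $F_0,F_1$, the maps $x:F_1\to F_0$ of degree zero form an affine space $\Hom(F_1,F_0)$. Let $\rho_j(x)$ be the rank of $x$ in degree $j$. Property (ES) says that only finitely many sequences $(\rho_j(x))_j$ occur on each such space. We will use the following remark twice.
\begin{itemize}
\item[$(\dagger)$] In a family of maps with finitely many rank sequences, a condition ``$\rho_j\ge h_j$ for all $j$'' is Zariski open, because finitely many of these inequalities imply the rest.
\end{itemize}

\begin{prop}\label{ECES}
Over any field, a coherent algebra is (EC) if and only if it is (ES).
\end{prop}

\begin{proof}
By~\eqref{known}, we may assume (ES) and must prove (EC). Every right ideal generated in degrees at most $d$ is the image of a map $x$ from $F_1=A_{\le d}\otimes A$ to $A$. It suffices to bound $m_0(\ker x)$ on the set $\mathcal X$ of maps with one given rank sequence. With the Zariski topology, $\mathcal X$ is a Noetherian space.

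We claim that $\mathcal U_D=\{x\in\mathcal X\mid m_0(\ker x)\le D\}$ is open. Locally on $\mathcal X$, Cramer's rule gives a homogeneous basis of $(\ker x)_{\le D}$ which depends regularly on $x$. It defines maps $y(x):F_2\to F_1$ whose images lie in $\ker x$. Now $x\in\mathcal U_D$ if and only if $\rho_j(y(x))\ge\dim(\ker x)_j$ for all $j$. The right-hand sides are constant on $\mathcal X$, so the claim follows from $(\dagger)$.

By coherence, the increasing open sets $\mathcal U_D$ cover $\mathcal X$. Hence one of them equals~$\mathcal X$.
\end{proof}

\subsection{Effectively Noetherian algebras are strongly Noetherian}

\begin{theorem}\label{SN}
Let $A$ be an algebra over any field $k$, and put $\bar A=A\otimes\bar k$. Let $\mathcal P$ be any one of the properties (AZ), (EC), (ES), (EG). Then $A$ is strongly Noetherian if and only if $\bar A$ is Noetherian and has $\mathcal P$. In this case $A$ is effectively coherent.
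\end{theorem}

We need two lemmas. Part (a) of the first is due to de Jong, see~\cite[Section~5]{ASZ}.

\begin{lemma}\label{special}
Let $k$ be algebraically closed, and let $A$ be Noetherian.

(a) $A\otimes K$ is Noetherian for every field $K\supset k$.

(b) If $A$ is (EG), then it is (ES).
\end{lemma}

\begin{proof}
By Chevalley's extension theorem, any homomorphism from a $k$-subalgebra of $K$ to $k$ extends to the residue map of a valuation ring $\OO$ of $K$ with residue field $k$. Let $F_0$ be a finite free $A$-module. For a submodule $L\subset F_0\otimes K$, let $\bar L\subset F_0$ be the reduction of $L\cap(F_0\otimes\OO)$. Finite torsion-free $\OO$-modules are free, so $\bar L(z)=L(z)$. Thus reduction preserves strict inclusions. This proves (a), since the Noetherian property of a nonnegatively graded ring can be tested on graded right ideals.

Suppose that (ES) fails on some $\Hom(F_1,F_0)$. Take a minimal closed subset $\mathcal X$ on which infinitely many rank sequences occur. It is irreducible. Put $K=k(\mathcal X)$, and let $L\subset F_0\otimes K$ be the image of the generic map. For every $d$, the ranks up to degree $d$ are generic outside a proper closed subset of $\mathcal X$. So there is $x\in\mathcal X$ such that the series of $\im x$ agrees with $L(z)$ up to degree $d$ but differs from it.

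Choose $\OO$ to extend evaluation at $x$. Then $\bar L$ strictly contains $\im x$, and the two coincide up to degree $d$. So $m_0(\bar L)>d$, while $\bar L(z)=L(z)$. Since $d$ is arbitrary, (EG) fails.
\end{proof}

\begin{lemma}\label{flat}
Suppose that $\bar A$ is (ES). Let $R$ be a commutative domain over $k$, placed in degree zero, and let $M$ be a finitely presented $A\otimes R$-module. Then $M[f^{-1}]$ is flat over $R$ for some nonzero $f\in R$.
\end{lemma}

\begin{proof}
Write $M$ as the cokernel of $x\in\Hom(F_1,F_0)\otimes R$. Take a prime $\mathfrak q$ of $R$ and an integer $d$. The maps which have the same ranks as $x(\mathfrak q)$ up to degree $d$ form a nonempty locally closed subscheme of $\Hom(F_1,F_0)$. It has a $\bar k$-point. Only finitely many rank sequences occur at $\bar k$-points, and $d$ is arbitrary, so the sequence of $x(\mathfrak q)$ is one of them.

By $(\dagger)$, there is $f\ne0$ such that the generic rank sequence holds at all primes not containing $f$. Each $M_j[f^{-1}]$ is then a finitely presented module of constant fibre dimension over a domain. Hence it is projective.
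\end{proof}

\begin{proof}[Proof of Theorem~\ref{SN}]
If $A$ is strongly Noetherian, then so is $\bar A$ over $\bar k$. Hence $\bar A$ is (AZ), and by~\eqref{known} it has all four properties. Since $m_i(I\otimes\bar k)=m_i(I)$ for every right ideal $I$, the algebra $A$ is (EC).

Conversely, let $\bar A$ be Noetherian with $\mathcal P$. By~\eqref{known} and Lemma~\ref{special}, $\bar A$ is (ES), and $A\otimes\bar K$ is Noetherian for every field $K\supset k$. So $A\otimes K$ is Noetherian as well.

Suppose that $A_R=A\otimes R$ is not Noetherian for some commutative Noetherian $k$-algebra $R$. As in Cohen's classical argument, choose by Zorn's lemma a graded right ideal $I$ maximal among those which are not finitely generated. Let $f\in R\setminus I$. Then $I+fA_R$ is finitely generated. So there is a finitely generated $I'\subset I$ with $I=I'+f\,(I:f)$, where $(I:f)=\{u\mid fu\in I\}$. It follows that $(I:f)$ is not finitely generated, and maximality gives
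\begin{equation}\label{cohen}
(I:f)=I,\qquad I=I'+fI .
\end{equation}
In particular, $\mathfrak q=I\cap R$ is prime. Passing to $R/\mathfrak q$ and $I/\mathfrak qA_R$, we may assume that $R$ is a domain and $I\cap R=0$.

Let $K$ be the fraction field of $R$. Since $A\otimes K$ is Noetherian, there is a finitely generated $I''\subset I$ such that $I/I''$ is a torsion $R$-module. Apply Lemma~\ref{flat} to $A_R/I''$. We obtain $f\ne0$ with $(I/I'')[f^{-1}]=0$. Take $I'$ as in~\eqref{cohen} for this $f$. Each graded component of $I/(I'+I'')$ is a finite $R$-module which is killed by a power of $f$, and on which $f$ is surjective. So it is zero, and $I=I'+I''$ is finitely generated. This is a contradiction.
\end{proof}

\end{document}
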